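\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newtheorem{mthm}{Theorem}
\newtheorem{mlem}{Lemma}
\newtheorem{mrem}{Remark}

\begin{document}

\title{A short proof of monotonicity for fractional equations with De Giorgi type nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Wu and Chen: if $f$ is continuous, and nonincreasing near $\pm1$, then a solution $u:\R^n\to[-1,1]$ of $(-\Delta)^su=f(u)$ that tends uniformly to $\pm1$ as $x_n\to\pm\infty$ is a strictly increasing function of $x_n$ alone. The proof rests on one inequality for averages over balls, applied with two radii. It uses no maximum principle in unbounded domains, no limit of translated solutions, and no outside regularity result.
\end{abstract}

\section{Introduction}

For $0<s<1$, the fractional Laplacian in $\R^n$ is given by
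\begin{equation}\label{def}
(-\Delta)^su(x)=C_{n,s}\,PV\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\end{equation}
with a constant $C_{n,s}>0$. The principal value exists at every point when $u\in C^{1,1}_{loc}(\R^n)\cap\mathcal L_{2s}$. Here $\mathcal L_{2s}$ is the space of functions integrable against $(1+|x|^{n+2s})^{-1}$, which contains all bounded continuous functions.

The usual way to show that a solution of a semi-linear equation is monotone is to compare it with its translates, by the sliding method of Berestycki and Nirenberg \cite{BN}. We recall some results of this kind for entire solutions with uniform limits as $x_n\to\pm\infty$.
\medskip

In \cite{BHM}, Berestycki, Hamel and Monneau treated $-\Delta u=f(u)$ for Lipschitz $f$, nonincreasing near $\pm1$, with $f(\pm1)=0$.
\medskip

In \cite{FV}, Farina and Valdinoci set up an abstract framework for $C^1$ nonlinearities which covers the fractional Laplacian.
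\medskip

In \cite{WC}, Wu and Chen worked directly with the integral (\ref{def}) and required only continuity of $f$. Their main result, Theorem 4 in the arXiv version, is the subject of this paper. We write $x=(x',x_n)\in\R^{n-1}\times\R$.

\begin{mthm}[Wu and Chen]\label{main}
Let $f$ be a continuous function on $[-1,1]$ such that, for some $\delta>0$,
\begin{equation}\label{f}
f \mbox{ is nonincreasing on each of } [-1,-1+\delta] \mbox{ and } [1-\delta,1].
\end{equation}
Suppose that $u\in C^{1,1}_{loc}(\R^n)$ satisfies $|u|\le1$,
\begin{equation}\label{eq}
(-\Delta)^su=f(u)\quad\mbox{in }\R^n,
\end{equation}
and
\begin{equation}\label{lim}
\lim_{x_n\to\pm\infty}u(x',x_n)=\pm1\quad\mbox{uniformly in }x'.
\end{equation}
Then $u$ is independent of $x'$ and strictly increasing in $x_n$.
\end{mthm}

\begin{mrem}
For the equation $-\Delta u=u-u^3$, the corresponding statement is Gibbons' conjecture, a variant of De Giorgi's conjecture. It was proved in \cite{BBG}, \cite{BHM} and \cite{F}.
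\end{mrem}

The proof in \cite{WC} first derives a maximum principle in unbounded domains from the fractional Poisson kernel. This principle is used to start the sliding, and again to move past the critical position. At that position, an average inequality and the Arzel\`a--Ascoli theorem give a limit of translates of $u$, whose periodicity contradicts (\ref{lim}). The uniform continuity of $u$ is taken as known. Later papers on related operators \cite{CM,DWWW} obtain the maximum principle from an average inequality instead of the Poisson kernel, and then apply the sliding method. The recent survey \cite{CGL} also presents the theorem by sliding.

Our proof does without the maximum principle, the critical position and the limit function. For a continuous function $w$, put
$$
A_rw(x)=\frac1{|B_r|}\int_{B_r(x)}w(y)\,dy .
$$
The main observation is that, by (\ref{lim}) alone, \emph{the average of $u$ over large balls is already increasing}, in any given upward direction and on any given slab $\{|x_n|\le a\}$. The following inequality allows us to pass from the average to $u$ itself. It also yields the uniform continuity of $u$.

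\begin{mlem}[A ball average inequality]\label{ball}
Let $w\in C^{1,1}_{loc}(\R^n)$ be bounded, and let $M=\sup w$. There are points $x^k$ with $w(x^k)\to M$ such that, for each fixed $r>0$,
$$
(-\Delta)^sw(x^k)\ge\frac{c_0}{r^{2s}}\big(M-A_rw(x^k)\big)-o(1)\quad\mbox{as }k\to\infty,
$$
where $c_0=C_{n,s}|B_1|$.
\end{mlem}

\begin{mrem}
Several ingredients are borrowed. The comparison with translates and the continuity argument in the translation come from the sliding method. Evaluating (\ref{def}) at approximate maximum points, produced by a bump function, is the device of \cite{WC}; a similar one underlies Silvestre's H\"older estimate \cite{S}. Lemma \ref{ball} is a variant of the average inequality of \cite{WC}, which keeps the kernel outside a ball. We keep a constant weight inside the ball instead, so that the average can be differentiated explicitly. Comparing the averages over two nearby balls goes back to Nelson's proof of Liouville's theorem \cite{N}. No result of these papers is used below.
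\end{mrem}

\section{Averages over balls}

This section contains the proof of Lemma \ref{ball} and two facts from calculus about $A_ru$.
\medskip

\noindent\textbf{Proof of Lemma \ref{ball}.}
Fix $\eta\in C_c^\infty(\R^n)$ with $0\le\eta\le1=\eta(0)$. Since $\eta$ and $D^2\eta$ are bounded, so is $(-\Delta)^s\eta$. Choose $z^k$ with $w(z^k)>M-\frac1k$, and set
$$
v_k(x)=w(x)+\frac1k\,\eta(x-z^k).
$$
Then $v_k(z^k)>M$, while $v_k\le M$ outside a compact set. Hence $v_k$ has a global maximum point $x^k$, with $v_k(x^k)>M$ and so $w(x^k)>M-\frac1k$.

The integrand defining $(-\Delta)^sv_k(x^k)$ is nonnegative, and the kernel is at least $r^{-n-2s}$ in $B_r(x^k)$. Therefore
$$
(-\Delta)^sv_k(x^k)\ge\frac{C_{n,s}}{r^{n+2s}}\int_{B_r(x^k)}\big(v_k(x^k)-v_k(y)\big)\,dy
\ge\frac{c_0}{r^{2s}}\Big(M-A_rw(x^k)-\frac1k\Big).
$$
The left-hand side differs from $(-\Delta)^sw(x^k)$ by $O(1/k)$, and the lemma follows.
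\hfill$\Box$

\begin{mlem}\label{avg}
Let $u\in C^1(\R^n)$ satisfy $|u|\le1$ and (\ref{lim}).

(i) For every $r>0$, we have $|\nabla A_ru|\le n/r$ in $\R^n$.

(ii) Given $a>0$ and $\nu\in\R^n$ with $\nu_n>0$, there are $R,\sigma>0$ such that
$$
\nu\cdot\nabla A_Ru(x)\ge\sigma\quad\mbox{whenever }|x_n|\le a.
$$
\end{mlem}

\noindent\textbf{Proof.}
By the divergence theorem,
$$
\nabla A_ru(x)=\frac1{r|B_1|}\int_{\partial B_1}u(x+r\theta)\,\theta\,d\theta ,
$$
where $d\theta$ is surface measure (counting measure if $n=1$). Since $|\partial B_1|=n|B_1|$, this gives (i).

If $\theta_n\ne0$, then (\ref{lim}) shows that $\sup_{|x_n|\le a}|u(x+r\theta)-\operatorname{sgn}\theta_n|\to0$ as $r\to\infty$. By dominated convergence,
$$
r|B_1|\;\nu\cdot\nabla A_ru(x)\longrightarrow\int_{\partial B_1}(\operatorname{sgn}\theta_n)\,\nu\cdot\theta\,d\theta=\nu_n\int_{\partial B_1}|\theta_n|\,d\theta>0,
$$
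uniformly on $\{|x_n|\le a\}$. Thus (ii) holds for any sufficiently large $R$.
\hfill$\Box$

\section{Monotonicity and symmetry in $\R^n$}

We now prove Theorem \ref{main}. For $h\in\R^n$, let
$$
U^h(x)=u(x)-u(x+h),\qquad m(h)=\sup_{\R^n}U^h .
$$
Letting $x_n\to+\infty$ shows that $m(h)\ge0$.
\medskip

\noindent\emph{Outline.}
We want $m(h)=0$ whenever $h_n>0$. One choice of radius in Lemma \ref{ball} shows that $m$ is continuous. A second choice shows that, far out along an upward ray, $m$ vanishes, and that it could only get there from a positive value by a jump.
\medskip

Given $h$, apply Lemma \ref{ball} to $w=U^h$. We get points $x^k$, depending on $h$, with $U^h(x^k)\to m(h)$. By (\ref{eq}), $(-\Delta)^sU^h(x^k)$ is equal to
$$
F_k:=f(u(x^k))-f(u(x^k+h)).
$$
So $F_k\le2\max|f|$ and, for each fixed $r>0$,
\begin{equation}\label{key}
F_k\ge\frac{c_0}{r^{2s}}\Big(m(h)+A_ru(x^k+h)-A_ru(x^k)\Big)-o(1).
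\end{equation}

\medskip
\noindent\emph{Step 1. The function $m$ is continuous.}
\medskip

Suppose that $m(h)>0$, and take $r=2n|h|/m(h)$ in (\ref{key}). By Lemma \ref{avg}(i), the two averages differ by at most $m(h)/2$. Hence, with $c_1=c_1(n,s)>0$,
\begin{equation}\label{first}
\liminf_{k\to\infty}F_k\ge c_1\frac{m(h)^{1+2s}}{|h|^{2s}}>0 .
\end{equation}
Since $F_k\le2\max|f|$, it follows that $m(h)\le C|h|^{2s/(1+2s)}$ for all $h$. Thus $u$ is uniformly continuous, and therefore $m$ is continuous.

\medskip
\noindent\emph{Step 2. If $\nu\in\R^n$ and $\nu_n>0$, then $m(\nu)=0$.}
\medskip

By (\ref{lim}), there is $a>0$ such that $u\le-1+\delta$ for $x_n\le-a$ and $u\ge1-\delta$ for $x_n\ge a$. Take $R$ and $\sigma$ from Lemma \ref{avg}(ii), and put $c=c_0\sigma R^{-2s}$.

Consider any $h=\tau\nu$ with $\tau>0$ and $m(h)>0$. For large $k$ we have $U^h(x^k)>0$ and, by (\ref{first}), $F_k>0$. That is,
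$$
u(x^k)>u(x^k+h)\quad\mbox{and}\quad f(u(x^k))>f(u(x^k+h)).
$$
If $x^k_n\le-a$, both values of $u$ lie in $[-1,-1+\delta]$. If $x^k_n+h_n\ge a$, both lie in $[1-\delta,1]$. Either case contradicts (\ref{f}), so
$$
-a<x^k_n<x^k_n+h_n<a .
$$
Lemma \ref{avg}(ii) therefore applies on the whole segment from $x^k$ to $x^k+h$, and gives $A_Ru(x^k+h)-A_Ru(x^k)\ge\sigma\tau$. Taking $r=R$ in (\ref{key}), we obtain
\begin{equation}\label{second}
\liminf_{k\to\infty}F_k\ge c\tau\qquad\mbox{whenever } h=\tau\nu,\ \tau>0,\ m(h)>0 .
\end{equation}
In particular, $m(\tau\nu)=0$ as soon as $c\tau>2\max|f|$.

Now suppose that $m(\nu)>0$. Since $f$ is uniformly continuous, there is $\varepsilon\in(0,m(\nu))$ such that $|f(p)-f(q)|\le c$ whenever $|p-q|\le\varepsilon$. By Step 1 and the intermediate value theorem, $m(\tau\nu)=\varepsilon$ for some $\tau>1$. For $h=\tau\nu$ and large $k$ we then have $0<U^h(x^k)\le\varepsilon$, and so $F_k\le c$. This contradicts (\ref{second}).

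\medskip
\noindent\emph{Step 3. Conclusion.}
\medskip

By Step 2 and the continuity of $u$, we have $u(x)\le u(x+h)$ for all $x$ and all $h$ with $h_n\ge0$. When $h_n=0$, this applies to both $h$ and $-h$. Hence $u$ is independent of $x'$ and nondecreasing in $x_n$.

Finally, let $h=(0',\tau)$ with $\tau>0$, and suppose that $U^h(x^0)=0$ at some point $x^0$. Then
$$
0=f(u(x^0))-f(u(x^0+h))=C_{n,s}\int_{\R^n}\frac{-U^h(y)}{|x^0-y|^{n+2s}}\,dy .
$$
Since $U^h\le0$, this forces $U^h\equiv0$. So $u$ is periodic in $x_n$, contrary to (\ref{lim}). Thus $u$ is strictly increasing in $x_n$, and Theorem \ref{main} is proved.
\hfill$\Box$

\begin{mrem}
For $u\in C^2(\R^n)$, the same proof applies to $(-\Delta)^su-\Delta u=f(u)$. Indeed, the operator is estimated only in Lemma \ref{ball} and in Step 3, each time from below at a maximum point, where the term $-\Delta$ is nonnegative; and $\Delta\eta$ is bounded. For nonlinearities independent of $x$, this gives \cite[Theorem 1.5]{DWWW} without its hypothesis that $u$ be uniformly continuous. The argument does not cover the Laplacian alone, since it uses the positivity of the kernel on large balls.
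\end{mrem}

\end{document}
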